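\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\wh{\widehat}
\def\hP{\wh{\P}}
\def\hE{\wh{\E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\Surv{\mathsf{Surv}}
\def\vp{\varphi}

\begin{document}

\title{Exact Hausdorff measures of statistically self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random Sierpi\'nski carpets and sponges that arise from iterating a random selection of boxes in a rectangular grid, and we determine which of them have positive and finite Hausdorff measure in some gauge. For a carpet this happens if and only if the nonzero expected column counts are all equal or all at most one. In higher dimensions the same condition must hold for the fibres of every order. Whenever an exact gauge exists, we find one explicitly and show that its Hausdorff measure is a constant multiple of the branching measure. Four different corrections to the power function occur. This extends the theorem of Graf, Mauldin and Williams from self-similar to self-affine grids. The proofs are based on size-biasing and on estimates for branching processes in varying environment.
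\end{abstract}

\section{Introduction}

We first describe the random sets to be studied. Fix integers $2\le m_1<\dots<m_r$ and $d_1,\dots,d_r\ge1$, put $d:=d_1+\dots+d_r$, and let $\Lambda$ be the diagonal $d\times d$ matrix in which $1/m_j$ is repeated $d_j$ times, $j=1,\dots,r$. The boxes $\Lambda([0,1]^d+e)$, indexed by the \emph{digits}
\[
e=(e^1,\dots,e^r)\ \in\ \prod_{j=1}^r\{0,\dots,m_j-1\}^{d_j},
\]
tile the unit cube. Let $A$ be a random set of digits with arbitrary law, and put
\[
p(e):=\P(e\in A),\qquad \Sigma:=\{e:p(e)>0\},\qquad\Omega:=\Sigma^{\N}.
\]
Attach an independent copy $A_v$ of $A$ to each finite word $v$ over $\Sigma$. Then
\[
T_0:=\{\varnothing\},\qquad T_{t+1}:=\{ve: v\in T_t,\ e\in A_v\}
\]
are the generations of a Galton--Watson tree $T$. Its boundary $\partial T$ consists of all $\omega\in\Omega$ whose initial segments $\omega|_t$ belong to $T$. The \emph{statistically self-affine sponge} is the compact set
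\[
K:=\iota(\partial T),\qquad\text{where}\quad\iota(\omega):=\sum_{t\ge1}\Lambda^t\omega_t .
\]
It is called a \emph{carpet} if $d=r=2$. Our only standing assumption is
\begin{equation}\tag{A}\label{A}
\gamma:=\E\,\#A>1,
\end{equation}
so that $\Surv:=\{K\ne\emptyset\}$ has positive probability. Let $[v]\subset\Omega$ be the cylinder of the word $v$. The \emph{branching measure} on $\partial T$ is given by
\[
\mu[v]:=\lim_{t\to\infty}\gamma^{-t}\,\#\{w\in T_t:[w]\subset[v]\}.
\]
By the Kesten--Stigum theorem \cite{AN}, $W:=\mu(\Omega)$ has mean one and is a.s.\ positive on $\Surv$.

A \emph{gauge} is a positive nondecreasing function $\vp$ on some interval $(0,x_0)$ with $\vp(0+)=0$, and $\cH^\vp$ denotes its Hausdorff measure. We call $\vp$ \emph{exact} if $0<\cH^\vp(K)<\infty$ a.s.\ on $\Surv$. The problem is to decide whether $K$ has an exact gauge and, if so, to find one.

In the self-similar case $r=1$ the answer is due to Graf, Mauldin and Williams \cite{GMW}. For fractal percolation of dimension $s$ in $\R^d$, for instance, their gauge is $x^s(\log\log\frac1x)^{1-s/d}$. Corresponding results for the boundary of a Galton--Watson tree were obtained by Hawkes \cite{Hawkes}, Liu \cite{Liu} and Watanabe \cite{Watanabe}. For $r\ge2$ and nonrandom $A$, the dimensions of $K$ were computed by Bedford \cite{Bedford}, McMullen \cite{McMullen} and Kenyon and Peres \cite{KP}. Peres \cite{Peres} proved that a carpet with unequal nonempty columns has infinite Hausdorff measure in its dimension; see \cite{QW} for a recent extension. For random $A$, the dimensions were found by Gatzouras and Lalley \cite{GL} for carpets and by Barral and Feng \cite{BF} for sponges. Barral and Brunet \cite{BB1,BB2} have since treated more general diagonal systems, and other geometric properties of random carpets are studied in \cite{FF,KMP}. To our knowledge, the problem of the exact gauge has remained open for $r\ge2$, even for independent percolation on an $m\times n$ grid. We solve it here for all grids and all laws of $A$.

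The difficulty is that a small ball does not correspond to a single vertex of $T$. It meets many long thin boxes of the construction, and their number evolves as a second branching process inside the first one.

\section{Main Results}

For $0\le j\le r$, the \emph{fibre of order $j$} through $e\in\Sigma$ is
\[
F_j(e):=\{f\in\Sigma: f^1=e^1,\dots,f^j=e^j\}.
\]
Thus $F_0(e)=\Sigma$ and $F_r(e)=\{e\}$, and for a carpet the fibres of order one are the columns. For any fibre $F$ we write
\[
N(F):=\#(A\cap F),\qquad a(F):=\E N(F),\qquad\nu(F):=\E N(F)(N(F)-1).
\]
The functions $a_j(e):=a(F_j(e))$ satisfy $\gamma=a_0\ge a_1\ge\dots\ge a_r=p$.

\subsection{Existence of an exact gauge}

Call the order $j$ \emph{balanced} if $a_j$ is constant on $\Sigma$, and denote the constant by $\alpha_j$. Call it \emph{small} if $a_j\le1$ on $\Sigma$. Order $0$ is balanced but not small, while order $r$ is always small.

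\begin{Theorem}\label{Th.exist}
For each gauge $\vp$, one of the three alternatives $\cH^\vp(K)=0$, $0<\cH^\vp(K)<\infty$ and $\cH^\vp(K)=\infty$ holds a.s.\ on $\Surv$. An exact gauge exists if and only if
\begin{equation}\tag{B}\label{B}
\text{every order } j\in\{0,\dots,r\}\text{ is balanced or small.}
\end{equation}
\end{Theorem}

No regularity such as doubling is required of $\vp$. As an example, take two columns of three rectangles, and keep the rectangles independently with probability $p_0>0$ on the left and $p_1>0$ on the right, where $p_0+p_1>1/3$. Then $K$ has an exact gauge iff $p_0=p_1$ or $\max(p_0,p_1)\le1/3$.

\subsection{Form of the exact gauge}

Assume \eqref{B} and let $J$ be the largest order that is not small. Then $0\le J<r$, the orders $0,\dots,J$ are balanced, and $\alpha_0\ge\dots\ge\alpha_J>1$. Put
\[
s:=\sum_{j=1}^J\frac{\log(\alpha_{j-1}/\alpha_j)}{\log m_j}+\frac{\log\alpha_J}{\log m_{J+1}},
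\]
and let $b\ge2$ be the largest value that $N(F)$ takes with positive probability for some fibre $F$ of order $J$. The correction to $x^s$ depends on the fibres of order $J+1$, all of which have $a(F)\le1$. For these fibres, exactly one of the following cases occurs.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lp{9.2cm}l}
 & fibres of order $J+1$ & $h(\ell)$\\ \hline
(I) & $\nu(F)=0$ for all $F$ & $(\log\ell)^{1-\log\alpha_J/\log b}$\\
(II) & $\nu(F)>0$ for some $F$, and $a(F)<1$ for all such $F$ & $\log\ell$\\
(III) & $\nu(F)>0$ and $a(F)=1$ for some $F$, and $a(F')<1$ for some $F'$ & $(\log\ell)^2$\\
(IV) & $\nu(F)>0$ for some $F$, and $a(F')=1$ for all $F'$ & $\ell\log\log\ell$
\end{tabular}
\end{center}

\begin{Theorem}\label{Th.gauge}
Under \eqref{B}, the gauge $\vp(x):=x^s\,h(\log\frac1x)$ is exact. Moreover, there is a constant $c\in(0,\infty)$ such that the restriction of $\cH^\vp$ to $K$ equals $c\,\mu\circ\iota^{-1}$ a.s.
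\end{Theorem}

We do not determine the value of $c$. For $r=1$ only Case (I) can occur, and we recover the gauge of \cite{GMW}. Case (III) occurs in the above example if $p_1<p_0=1/3$. The other three cases already appear for the simplest carpet.

\begin{Cor}
Divide the unit square into $m$ columns and $n>m$ rows, and keep each rectangle independently with probability $p>1/(mn)$. Then an exact gauge is
\[
\vp(x)=\begin{cases}
x^s(\log\log\frac1x)^{2-s}\ \text{ with } s=1+\frac{\log np}{\log n},&\text{if }np>1,\\[1mm]
x\,\log\frac1x\,\log\log\log\frac1x,&\text{if }np=1,\\[1mm]
x^s\log\log\frac1x\ \text{ with } s=\frac{\log mnp}{\log m},&\text{if }np<1.
\end{cases}
\]
\end{Cor}

Indeed, $a_1\equiv np$, and the three lines are Case (I) with $J=1$ and $b=n$, Case (IV) with $J=0$, and Case (II) with $J=0$. The exponent of the iterated logarithm in the first line is twice the one for a square grid. The middle line has the same correction as the range of planar Brownian motion \cite{Taylor}.

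The proofs examine $K$ from a $\mu$-typical point by means of the size-biased tree of Kahane and Peyri\`ere \cite{KahP} and Lyons, Pemantle and Peres \cite{LPP}. That the boxes over a fixed column sequence form a branching process in random environment was already used by Dekking and Grimmett \cite{DG} and in \cite{GL}. We need this process in the size-biased form introduced by Alsmeyer and Gr\"ottrup \cite{AG} for host-parasite models, where the spine follows a parasite rather than a cell. Here the boxes play the role of the parasites, and the fibres that of the cells. Section~\ref{Sec.BPVE} provides the required tail estimates, Section~\ref{Sec.SB} connects them with Hausdorff measure, and Section~\ref{Sec.proofs} contains the proofs of the theorems.

Throughout, $c$ and $C$ are positive finite constants that may change from line to line. They depend only on the model and on the gauge under consideration, and $\asymp$ means equality up to such constants.

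\section{Size-biased branching processes in varying environment}\label{Sec.BPVE}

The notation of this section is independent of the rest of the article. Let $\cP$ be a finite set of laws on $\N_0$ with finite support and positive mean. Let $(Z_t)_{t\ge0}$ be a branching process with $Z_0=1$ in which generation $u-1$ reproduces according to a law from $\cP$ with generating function $f_u$, mean $a_u$ and second factorial moment $\nu_u$. Put
\[
\Pi_{u,t}:=\prod_{i=u+1}^ta_i,\qquad R_t:=1+\sum_{u=1}^t\nu_u\Pi_{u,t}.
\]
The \emph{size-biased version} $\wh V$ of a random variable $V\ge0$ has law $\E(V;V\in\cdot\,)/\E V$. In particular,
\begin{equation}\label{recip}
\E(1/\wh V)=\P(V>0)/\E V\qquad\text{and}\qquad\P(\wh V\ge\E V/2)\ge1/2 .
\end{equation}
The constants in the next three lemmas depend on $\cP$ only.

\begin{Lemma}\label{L.exp}
We have $\E e^{\lambda Z_t}\le1+C\lambda\Pi_{0,t}$ for $0\le\lambda\le c/R_t$, and $\E e^{c\wh Z_t/R_t}\le C$.
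\end{Lemma}

\begin{proof}
Since $a_u\le1+\nu_u$, we have $\Pi_{u-1,t}\le\Pi_{u,t}+\nu_u\Pi_{u,t}$ and hence $\Pi_{u,t}\le R_t$ for all $u\le t$. There is a constant $C_0\ge1$ such that
\[
f_u(1+x)-1\ \le\ a_ux(1+C_0\nu_ux)\ \le\ a_ux\,e^{C_0\nu_ux},\qquad0\le x\le1.
\]
Put $x_t:=e^\lambda-1$ and $x_{u-1}:=f_u(1+x_u)-1$, so that $x_0=\E e^{\lambda Z_t}-1$. If $x_tR_t\le1/(4C_0)$, backward induction on $u$ gives
\[
x_u\ \le\ x_t\Pi_{u,t}\exp\Big(C_0\sum_{i=u+1}^t\nu_ix_i\Big)\ \le\ x_t\Pi_{u,t}\,e^{2C_0x_tR_t}\ \le\ 2x_t\Pi_{u,t}\ \le\ 1 .
\]
This proves the first claim. The second follows from it and $ye^{y/2}\le e^y-1$ for $y\ge0$.
\end{proof}

\begin{Lemma}\label{L.super}
Suppose that $a_u>1$ for all $u>t$, and let $Y:=\lim_{u\to\infty}Z_u/\Pi_{t,u}$. Then $\E Y=\E Z_t$ and
\[
\E\big(Y;\,Y>C(Z_t+y)\big)\le e^{-y}\,\E Y\qquad\text{for all }y\ge0 .
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{L.exp} to the progeny of one individual of generation $t$, observed in generation $u$. The quantity corresponding to $R_t$ is at most $C\Pi_{t,u}$, so the normalized progeny has a bounded exponential moment. Therefore $Y$ is the sum of $Z_t$ iid variables $Y_i$ with $\E Y_i=1$ and $\E e^{2\lambda Y_i}\le C$ for a constant $\lambda>0$. It follows that $\E(Ye^{\lambda Y}|Z_t)\le Z_tC_1^{Z_t}$ for some constant $C_1$, and
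\[
\E\big(Y;\,Y>C(Z_t+y)\,\big|\,Z_t\big)\ \le\ Z_t\,C_1^{Z_t}e^{-\lambda C(Z_t+y)}\ \le\ Z_te^{-y}
\]
if $C$ is large enough.
\end{proof}

\begin{Lemma}\label{L.crit}
Suppose that $t\ge1$, $a_1=\dots=a_t=1$, and exactly $t'$ of $\nu_1,\dots,\nu_t$ are positive. Then
\begin{enumerate}
\item[(a)] $\P(Z_t>0)\le C/(1+t')$;
\item[(b)] $\E(Z_t;\,\max_{u\le t}Z_u>x)\le Ce^{-cx/t}$ for all $x>0$;
\item[(c)] $\P(\wh Z_t\ge cyt')\ge e^{-Cy}$ for all integers $1\le y\le t'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $\nu_u=0$, then $f_u$ is the identity. Otherwise $1-f_u(1-x)\le x-cx^2$ on $(0,1]$, and so $1/(1-f_u(1-x))\ge1/x+c$. Iterate this, starting from $x=1$.

(b) Let $\sigma:=\inf\{u:Z_u>x\}$ and $\lambda:=c/t$. As $(Z_u)_{u\le t}$ is a martingale and $z\mapsto ze^{\lambda z}$ is convex,
\[
\E(Z_t;\sigma\le t)=\E(Z_\sigma;\sigma\le t)\le e^{-\lambda x}\,\E Z_te^{\lambda Z_t}.
\]
The last expectation is bounded by Lemma~\ref{L.exp}, since $R_t\le Ct$.

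(c) Let $\mathfrak m_y(u)$ be the expected number of ordered $y$-tuples of distinct individuals in generation $u$. Counting only the tuples with no or exactly one pair of siblings, we get
\[
\mathfrak m_y(u)\ \ge\ \mathfrak m_y(u-1)+\binom y2\nu_u\,\mathfrak m_{y-1}(u-1).
\]
Since $\mathfrak m_1\equiv1$ and $\binom{t'}{y}\ge(t'/y)^y$, iteration yields
\[
\E\wh Z_t^{\,y}\ \ge\ \mathfrak m_{y+1}(t)\ \ge\ \frac{y!\,(y+1)!}{2^y}\sum_{1\le u_1<\dots<u_y\le t}\nu_{u_1}\cdots\nu_{u_y}\ \ge\ (cyt')^y .
\]
On the other hand, $R_t\le Ct'$ and Lemma~\ref{L.exp} give $\E\wh Z_t^{\,2y}\le(Cyt')^{2y}$. The claim follows from the Paley--Zygmund inequality for $\wh Z_t^{\,y}$.
\end{proof}

In the last lemma the reproduction laws are drawn from $\cP$ in an iid manner, and $\wh Z_t$ is size-biased \emph{given} this environment. The exponent $\kappa$ is the one found by Kesten, Kozlov and Spitzer \cite{KKS}. We include a proof because no nonlattice condition is available to us.

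\begin{Lemma}\label{L.power}
Suppose that $\E\log a_1<0$ and $\P(a_1>1)>0$, and define $\kappa>0$ by $\E a_1^\kappa=1$.
\begin{enumerate}
\item[(a)] $\P(\wh Z_t>x)\le Cx^{-\kappa}$ for all $t\ge0$ and $x>0$.
\item[(b)] Let $M_k:=\max\{\Pi_{u,k}:k-\lfloor\sqrt k\rfloor\le u\le k\}$. If $x_k\ge1$ and $\sum_kx_k^{-\kappa}=\infty$, then $\P(M_k>x_k\text{ infinitely often})\ge c$, where $c$ does not depend on the sequence $(x_k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(S_i)_{i\ge0}$ be a random walk from $0$ with steps distributed as $\log a_1$. Note that $\theta:=\E a_1^{\kappa/2}<1$. Since $e^{\kappa S_i}$ is a martingale, $\P(\sup_iS_i\ge y)\le e^{-\kappa y}$ for all real $y$.

(a) Fix an integer $n>\kappa$. By Lemma~\ref{L.exp}, the conditional $n$th moment of $\wh Z_t$ is at most $CR_t^n$. Moreover, $R_t$ is stochastically dominated by $CR$, where $R:=\sum_{i\ge0}e^{S_i}$. Hence
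\[
\P(\wh Z_t>x)\ \le\ x^{-\kappa}+Cx^{-n}\,\E\big(R^n;\ \sup\nolimits_iS_i\le\log x\big).
\]
Let $V_j$ be the number of visits of the walk to $(j-1,j]$. As $\P(S_i>-1)\le C\theta^i$, the strong Markov property at the first visit gives $\E V_j^n\le C\P(V_j>0)\le Ce^{-\kappa j}$ for all $j\in\mathbb Z$. By Minkowski's inequality, the last expectation in the display is at most
\[
\Big(C\sum_{j\le1+\log x}e^{j(1-\kappa/n)}\Big)^n\ \le\ Cx^{n-\kappa}.
\]

(b) We may discard all $k$ with $x_k>k^{2/\kappa}$ without affecting the divergence of the series. Put $G_k:=\{M_k>x_k\}$ and let $\sigma$ be the first time the walk exceeds $\log x_k$. Under the law $\P^*$ tilted by $e^{\kappa S_i}$, the steps are bounded and have positive mean. For all large $k$ we thus have $\P^*(\sigma\le\sqrt k)\ge1/2$ and
\[
\P(G_k)=\E^*\big(e^{-\kappa S_\sigma};\,\sigma\le\sqrt k\big)\ge cx_k^{-\kappa}.
\]
Let $k<k'$. On $G_{k'}$, either $\max_{k\le u\le k'}\Pi_{u,k'}>x_{k'}$, an event independent of $G_k$, or $M_k\Pi_{k,k'}>x_{k'}$. Using $\P(M_k>x)\le x^{-\kappa}$ and Markov's inequality, we obtain
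\begin{align*}
\P(G_k\cap G_{k'})\ &\le\ (x_kx_{k'})^{-\kappa}+x_{k'}^{-\kappa/2}\,\theta^{k'-k}\,\E\big(M_k^{\kappa/2};\,G_k\big)\\
&\le\ (x_kx_{k'})^{-\kappa}+2\theta^{k'-k}(x_kx_{k'})^{-\kappa/2}.
\end{align*}
With $s_n:=\sum_{k\le n}x_k^{-\kappa}$, this gives $\sum_{k,k'\le n}\P(G_k\cap G_{k'})\le s_n^2+Cs_n$. The Kochen--Stone lemma \cite{KS} bounds the probability that infinitely many $G_k$ occur from below by $\limsup_n(\sum_{k\le n}\P(G_k))^2/\sum_{k,k'\le n}\P(G_k\cap G_{k'})$, and the claim follows.
\end{proof}

\section{The size-biased sponge}\label{Sec.SB}

\subsubsection*{Construction of the spine}

Let $\hP$ be the joint law of the family $(A_v)$ and a point $\omega\in\Omega$, the \emph{spine}, defined by $\hE\Phi:=\E\int\Phi\,\mu(d\omega)$. Put $\cF_t:=\sigma(A_v:|v|<t)$ and $\wh\cF_t:=\cF_t\vee\sigma(\omega|_t)$. For $v\in\Sigma^t$ and $\cA\in\cF_t$,
\begin{equation}\label{mto}
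\hP(\omega|_t=v,\ \cA)=\gamma^{-t}\,\P(v\in T,\ \cA).
\end{equation}
This gives the familiar description of $\hP$, cf.\ \cite{LPP}. The digits $\omega_t$ are iid with law $q:=p/\gamma$. Given $\omega$, the $A_v$ are independent, $A_{\omega|_{t-1}}$ has the law of $A$ conditioned to contain $\omega_t$, and all other $A_v$ have the law of $A$. Let $\Xi_t$ consist of $\omega_t$, the set $A_{\omega|_{t-1}}$, and the sets $A_{\omega|_{t-1}ev}$ indexed by all $e\ne\omega_t$ and all words $v$. Then $\Xi_1,\Xi_2,\dots$ are iid.

Fix a sequence of orders $(j(u))_{u\ge1}$ and put
\[
F_u:=F_{j(u)}(\omega_u),\qquad Z(t):=\#\big(T_t\cap(F_1\times\dots\times F_t)\big),\qquad\Pi_{t,u}:=\prod_{i=t+1}^ua(F_i).
\]
Let $\cG:=\sigma(F_u:u\ge1)$. If the fibres $F_u$ are frozen, then under $\P$ the sequence $Z(t)$ is a process as in Section~\ref{Sec.BPVE}, with the reproduction laws of the $N(F_u)$.

\begin{Lemma}\label{L.sb}
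With the fibres frozen on the right-hand sides of (a) and (b), we have:
\begin{enumerate}
\item[(a)] $\hP(\cA|\cG)=\E(Z(t);\cA)/\Pi_{0,t}$ for $\cA\in\cF_t$.
\item[(b)] If $j(u)=0$ for all large $u$ and $Q:=\prod_uF_u$, then $\hP(\cA|\cG)=\E(\mu(Q);\cA)/\E\mu(Q)$ for all $\cA\in\sigma((A_v)_v)$.
\item[(c)] $\hE\big(1/Z(u)\,\big|\,\wh\cF_t\vee\cG\big)\le1/(Z(t)\Pi_{t,u})$ for $t\le u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The fibres of any given order partition $\Sigma$. Hence (a) follows by summing \eqref{mto} over $v\in F_1\times\dots\times F_t$, because the later fibres are independent of $\wh\cF_t$. Part (b) is immediate from the definition of $\hP$.

Given $\wh\cF_t\vee\cG$, the variable $Z(u)$ is a sum of $Z(t)$ independent terms. All but one have the same law, with mean $\Pi_{t,u}$. By (a), the remaining term, which belongs to $\omega|_t$, has the size-biased law. Such a sum is the size-biased version of a sum of $Z(t)$ iid terms, so (c) follows from \eqref{recip}.
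\end{proof}

For the constant sequence $j(u)\equiv j$ we write $\zeta^j_t$ for $Z(t)$ and $\cE^j$ for $\cG$. Given $\cE^j$, the variable $\zeta^j_t$ has the law of $\wh Z_t$ in the iid environment determined by the fibres $F_j(\omega_u)$. As in \cite{AG}, one may regard $\zeta_t^j-1$ as a branching process in random environment whose immigrants are the siblings of the spine.

\subsubsection*{Approximate cubes along the spine}

For $\ell\ge1$ put
\[
\ell_j:=\Big\lfloor\ell\,\frac{\log m_1}{\log m_j}\Big\rfloor\quad(1\le j\le r),\qquad\ell_0:=2\ell,\qquad\ell_{r+1}:=0 .
\]
Then $\ell_1=\ell$, and $\ell_j-\ell_{j+1}\asymp\ell$ for large $\ell$. Choose $j(u):=j$ for $\ell_{j+1}<u\le\ell_j$, and $j(u):=0$ for $u>2\ell$. The set
\[
Q_\ell(\omega):=\prod_{u\ge1}F_{j(u)}(\omega_u)
\]
is the \emph{cube of rank $\ell$} containing $\omega$. The cubes of rank $\ell$ partition $\Omega$, these partitions refine as $\ell$ grows, and $Q_\ell(\omega)\subset[\omega|_{\ell_r}]$. For this choice of orders we write $Z_\ell(t)$ for $Z(t)$ and put
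\[
Z_\ell:=Z_\ell(2\ell),\qquad\Pi_\ell(t):=\Pi_{t,2\ell},\qquad X_\ell:=\gamma^{2\ell}\mu(Q_\ell(\omega))=\lim_{u\to\infty}\gamma^{2\ell-u}Z_\ell(u).
\]
Observe that $Z_\ell$ is a function of the $\Xi_u$ with $\ell_r<u\le2\ell$, and that $1\le Z_\ell(\ell_j)\le\zeta^j_{\ell_j}$. By Lemma~\ref{L.sb}(c) and Fatou's lemma,
\begin{equation}\label{lower}
\hE\big(1/V_\ell\,\big|\,\wh\cF_t\vee\cG\big)\le\frac1{Z_\ell(t)\Pi_\ell(t)}\qquad\text{for }t\le2\ell\text{ and }V_\ell\in\{Z_\ell,X_\ell\}.
\end{equation}

\begin{Lemma}\label{L.cube}
\begin{enumerate}
\item[(a)] Let $t(\ell)\le2\ell$ be nondecreasing in $\ell$, let $x_\ell>0$, and let $\ell$ range over any set of ranks. Then, for $V_\ell=Z_\ell$ as well as for $V_\ell=X_\ell$,
\[
\hP\big(V_\ell\ge\tfrac12x_\ell\,\Pi_\ell(t(\ell))\text{ for some }\ell\big)\ \ge\ \tfrac12\,\hP\big(Z_\ell(t(\ell))\ge x_\ell\text{ for some }\ell\big).
\]
\item[(b)] Suppose that $I<r$, the orders $0,\dots,I$ are balanced and $\alpha_I>1$. Then, for $\ell_{I+1}\le t\le2\ell$ and $y\ge0$,
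\[
\hP\big(X_\ell>C\,\Pi_\ell(t)(Z_\ell(t)+y)\big)\le e^{-y}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The event that $\ell$ is the first rank with $Z_\ell(t(\ell))\ge x_\ell$ belongs to $\wh\cF_{t(\ell)}$. Apply \eqref{lower} and Markov's inequality on this event and sum over $\ell$.

(b) Combine Lemma~\ref{L.sb}(b) with Lemma~\ref{L.super}, noting that $X_\ell=\Pi_\ell(t)Y$.
\end{proof}

\subsubsection*{Hausdorff measure and branching measure}

Fix a gauge $\vp$ and put $\vp_\ell:=\vp(m_1^{-\ell})$. Assign the cost $\vp_\ell$ to each cube of rank $\ell$. For $S\subset\Omega$, let $\cM(S)$ be the limit, as $L\to\infty$, of the infimal cost of a cover of $S$ by cubes of rank at least $L$. This is a metric outer measure, hence a measure on the Borel sets.

Under $\iota$, the cubes of rank $\ell$ are mapped into distinct boxes of a grid whose side lengths $m_j^{-\ell_j}$ lie in $[m_1^{-\ell},m_rm_1^{-\ell})$. Each such box is a union of $C$ sets of diameter at most $m_1^{-\ell}$. Conversely, a set with diameter in $[m_1^{-\ell},m_1^{1-\ell})$ meets at most $C$ of these boxes. Since $\vp$ is nondecreasing, it follows that
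\begin{equation}\label{compare}
\cH^\vp(\iota S)\asymp\cM(S)\qquad\text{for all }S\subset\Omega .
\end{equation}

For a finite measure $\eta$ on $\Omega$ let $D_\eta(\omega):=\limsup_\ell\eta(Q_\ell(\omega))/\vp_\ell$. We use the density theorem of Rogers and Taylor \cite{RT} in the following form. For Borel sets $S$ and $0<x<\infty$,
\begin{equation}\label{density}
D_\eta<x\text{ on }S\ \Rightarrow\ \cM(S)\ge\frac{\eta(S)}x,\qquad\quad D_\eta>x\text{ on }S\ \Rightarrow\ \cM(S)\le\frac{\eta(\Omega)}x .
\end{equation}
For the first implication, exhaust $S$ by the sets on which $\eta(Q_\ell(\omega))\le x\vp_\ell$ for all $\ell\ge L$. For the second, cover each $\omega\in S$ by the cube of least rank $\ell\ge L$ with $\eta(Q_\ell(\omega))>x\vp_\ell$. These cubes are disjoint.

The next result shows that $\mu$ is the only candidate for a Hausdorff measure on $K$, whatever the gauge. Its proof uses the multiplicative martingale familiar from the study of smoothing equations.

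\begin{Prop}\label{P.rigid}
There is a constant $c_\vp\in[0,\infty]$ such that $\cM(\partial T)=c_\vp W$ a.s.\ on $\Surv$. If $0<c_\vp<\infty$, then
\begin{equation}\label{limsup}
0<\limsup_{\ell\to\infty}\frac{X_\ell}{\gamma^{2\ell}\vp_\ell}<\infty\qquad\hP\text{-a.s.}
\end{equation}
If, in addition, $\vp$ is continuous, then the restriction of $\cH^\vp$ to $K$ is a.s.\ equal to $c\,\mu\circ\iota^{-1}$ for a constant $c\in(0,\infty)$.
\end{Prop}

\begin{proof}
Replacing the prefix $v$ by another word of the same length $t$ maps the cubes of large rank in $[v]$ to cubes of the same rank. Hence $U_t(T):=\cM(\{v\omega:\omega\in\partial T\})$ depends on $v$ only through $t$. It is a measurable function of $T$, because by compactness finite covers suffice. If $T^w$ denotes the subtree rooted at $w$, then
\begin{equation}\label{smooth}
U_t(T)=\sum_{w\in T_u}U_{t+u}(T^w).
\end{equation}
Put $\psi_t:=-\log\E e^{-U_t(T)}\in[0,\infty]$. With the convention $0\cdot\infty=0$, \eqref{smooth} gives $\E(e^{-U_t(T)}|\cF_u)=\exp(-\psi_{t+u}\#T_u)$. By L\'evy's martingale convergence theorem, $\psi_{t+u}\#T_u\to U_t(T)$ a.s.\ as $u\to\infty$. Since $\gamma^{-u}\#T_u\to W>0$ on $\Surv$, the deterministic sequence $\gamma^u\psi_u$ has a limit $c_\vp\in[0,\infty]$, and $U_t(T)=c_\vp\gamma^{-t}W$ a.s. Applied to the subtrees, this shows that $\cM(\partial T\cap[v])=c_\vp\,\mu[v]$ a.s.\ for every $v$.

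Now let $0<c_\vp<\infty$. Then the restriction of $\cM$ to $\partial T$ equals $c_\vp\mu$. By \eqref{density}, the sets $\{D_\mu=0\}$ and $\{D_\mu=\infty\}$ are $\mu$-null, which is \eqref{limsup}.

Suppose that $\iota(\omega)=\iota(\omega')$ for some $\omega'\ne\omega$. In some coordinate, $\omega$ and $\omega'$ are then two different expansions of the same number. This coordinate is not constant on $\Sigma$ but is eventually constant along $\omega$. Such $\omega$ form a null set for the product measure $q^{\N}=\E\mu$, and hence a.s.\ for $\mu$. By \eqref{compare}, the set of points of $K$ with two codings in $\partial T$ is $\cH^\vp$-null, and so are its images under the contractions $\Lambda^t$. By translation invariance, \eqref{smooth} therefore also holds for $U_t(T):=\cH^\vp(\Lambda^tK)$, which is measurable for continuous $\vp$. The first part of the proof now shows that the measure $S\mapsto\cH^\vp(\iota(S\cap\partial T))$ equals $c\mu$, where $0<c<\infty$ by \eqref{compare}.
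\end{proof}

\section{Proofs of the main results}\label{Sec.proofs}

\begin{proof}[Proof of Theorem \ref{Th.gauge}]
Write $k=k(\ell):=\ell_{J+1}$ and $\zeta_t:=\zeta^{J+1}_t$. The number
\[
B_\ell:=\Pi_\ell(k)=\prod_{j=0}^J\alpha_j^{\ell_j-\ell_{j+1}}
\]
is deterministic, and the definition of $s$ gives $\gamma^{-2\ell}B_\ell\asymp m_1^{-s\ell}$. Thus
\begin{equation}\label{phi}
\gamma^{2\ell}\vp_\ell\asymp B_\ell\,h(\ell).
\end{equation}
By \eqref{compare} and Proposition~\ref{P.rigid}, it suffices to show that $\cM(\partial T)$ is a.s.\ positive on $\Surv$ and has finite mean. Note that $J+2\le r$ in Cases (II)--(IV), because $\nu$ vanishes on fibres of order $r$.

\medskip\noindent
\textsc{Step 1: Positivity.} In view of \eqref{density} and \eqref{phi}, we need only prove that, $\hP$-a.s.,
\begin{equation}\label{upper}
X_\ell\le CB_\ell\,h(\ell)\qquad\text{for all large }\ell.
\end{equation}

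In Case (I) we have $Z_\ell(k)=1$. Let $\tau$ be minimal with $b^\tau\ge\log\ell$. For large $\ell$ we have $k+\tau\le\ell_J$, whence $Z_\ell(k+\tau)\le b^\tau$ and $\Pi_\ell(k+\tau)=B_\ell\alpha_J^{-\tau}$. Apply Lemma~\ref{L.cube}(b) with $t=k+\tau$ and $y=2\log\ell$. By the Borel--Cantelli lemma, $X_\ell\le CB_\ell(b/\alpha_J)^\tau$ eventually, and $(b/\alpha_J)^\tau\asymp h(\ell)$.

In the other cases, the same lemma with $t=k$ gives $X_\ell\le CB_\ell(\zeta_k+\log\ell)$ eventually. Since $k\asymp\ell$, it remains to show that $\zeta_k\le Ch(k)$ eventually. Let $R_k$ and $\Pi_{u,k}$ refer to the environment $(F_{J+1}(\omega_u))_{u\ge1}$. All these products are at most one. By Lemma~\ref{L.exp} and the Borel--Cantelli lemma, $\zeta_k\le CR_k\log k$ eventually.

In Case (II), every fibre with $\nu(F)>0$ has $a(F)\le\theta$ for some $\theta<1$. Hence $R_k\le1+C\sum_{i\ge0}\theta^i\le C$.

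In Case (III), $\hE\,a_{J+1}(\omega_1)<1$. For large $C_1$, the sum of the $\Pi_{u,k}$ over $u\le k-C_1\log k$ therefore has mean at most $Ck^{-2}$, and so it is eventually less than one. Hence $R_k\le C\log k$ eventually.

In Case (IV), Lemmas \ref{L.sb}(a) and \ref{L.crit}(b) give $\hP(\max_{u\le2^i}\zeta_u>C2^i\log i)\le Ci^{-2}$. Hence $\zeta_k\le Ck\log\log k$ eventually. This proves \eqref{upper}.

\medskip\noindent
\textsc{Step 2: Heavy cubes.} Call a cube of rank $\ell$ \emph{heavy} if it contains at least $\varepsilon B_\ell h(\ell)$ cylinders $[v]$ with $v\in T_{2\ell}$. Let $G(L)$ be the event that $Q_\ell(\omega)$ is heavy for some $\ell\in[L,2L]$. We claim that $\varepsilon>0$ can be fixed such that
\begin{equation}\label{heavy}
\hP(G(L))\ge c\,(\log L)^{-1/2}\qquad\text{for all large }L.
\end{equation}
By Lemma~\ref{L.cube}(a), it is enough to find $x$ and a nondecreasing $t(\ell)$ such that $x\,\Pi_\ell(t(\ell))\ge cB_\ell h(\ell)$ on $[L,2L]$ and
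\begin{equation}\label{trial}
\hP\big(Z_\ell(t(\ell))\ge x\text{ for some }\ell\in[L,2L]\big)\ge c\,(\log L)^{-1/2}.
\end{equation}

Given a fibre $F$, call the interval $(u,u+\tau]$ \emph{successful} if $\omega_{u+1},\dots,\omega_{u+\tau}\in F$ and $\omega|_uv\in T$ for at least $x$ words $v\in F^\tau$. Disjoint intervals are successful independently. By \eqref{mto}, the probability of success is
\[
\pi=\gamma^{-\tau}\,\E(Z^F_\tau;\,Z^F_\tau\ge x),
\]
where $Z^F$ is a Galton--Watson process with the offspring law of $N(F)$. We make the following choices.
\begin{itemize}
\item In Case (I), take $F$ of order $J$ with $\delta:=\P(N(F)=b)>0$, and $x:=b^\tau$. Then $\pi\ge\gamma^{-\tau}\delta^{x}\ge e^{-Cx}$. Use the intervals $(k,k+\tau]$ and $t(\ell):=k+\tau$.
\item In Case (II), take $F$ of order $J+1$ with $\delta:=\P(N(F)\ge2)>0$, and $x:=2^\tau$. Then again $\pi\ge\gamma^{-\tau}\delta^{x}\ge e^{-Cx}$. Use the intervals $(k-\tau,k]$ and $t(\ell):=k$.
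\item In Case (III), take $F$ of order $J+1$ with $a(F)=1$ and $\nu(F)>0$, and $x:=c\tau^2$. Then $\pi\ge e^{-C\tau}$ by Lemma~\ref{L.crit}(c). Use the intervals $(k-\tau,k]$ and $t(\ell):=k$.
\end{itemize}
In each case let $\tau$ be the largest integer for which the stated lower bound on $\pi$ is at least $L^{-1/2}$. Then $\tau\le C\log L$ and $x\,\Pi_\ell(t(\ell))\asymp B_\ell h(\ell)$. For large $L$, the order $j(u)$ agrees with the order of $F$ on the interval attached to $\ell$, so success of this interval implies $Z_\ell(t(\ell))\ge x$. As $\ell$ runs through $[L,2L]$, the index $k$ takes at least $cL$ consecutive values, which provides $cL/\log L$ disjoint intervals. Hence the probability in \eqref{trial} tends to one.

In Case (IV) we use only $\ell=L$ and $t(\ell):=k$. Put $\tau:=\ell_{J+1}-\ell_{J+2}\asymp L$. The number of descendants of $\omega|_{\ell_{J+2}}$ that are counted in $Z_L(k)$ has the law of $\zeta_\tau$. The number $t'$ of fibres with $\nu>0$ in the corresponding environment is binomial with a fixed positive success probability, so $\hP(t'\ge c\tau)\ge1/2$. Lemma~\ref{L.crit}(c) with $y=\lfloor c_1\log\log L\rfloor$ and small $c_1>0$ now gives \eqref{trial} with $x\asymp L\log\log L$. This proves \eqref{heavy}.

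In Case (IV) we also obtain from \eqref{recip} and Lemma~\ref{L.crit}(a) that
\[
\hE(1/Z_L(k))\le\hE(1/\zeta_\tau)\le C\,\hE(1+t')^{-1}\le C/L.
\]
In the other cases $Z_L(k)\ge1$ and $h(L)\le(\log L)^2$. Together with \eqref{lower} and \eqref{phi}, this shows in all four cases that
\begin{equation}\label{count}
\gamma^{2L}\vp_L\,\hE(1/Z_L)\le C(\log L)^2 .
\end{equation}

\medskip\noindent
\textsc{Step 3: Finiteness.} Fix an integer $\vartheta\ge5\log m_r/\log m_1$ and put $L_i:=\vartheta^i$. The events $G(L_i)$ depend on disjoint blocks of the sequence $(\Xi_u)$. They are therefore independent, and those with $i<n$ are jointly independent of $Z_{L_n}$.

Let $i_0<n$ be large and $L:=L_n$. Among the heavy cubes with rank in $\bigcup_{i_0\le i<n}[L_i,2L_i]$, let $\cC_1$ consist of those not contained in another one of smaller rank. Let $\cC_2$ consist of the cubes of rank $L$ that contain some $[v]$ with $v\in T_{2L}$ and lie in no member of $\cC_1$. Then $\cC_1\cup\cC_2$ covers $\partial T$.

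For a cube $Q$ of rank $\ell$, the event $\{Q\in\cC_1\}$ belongs to $\cF_{2\ell}$, and on this event $\vp_\ell\le C\,\E(\mu(Q)|\cF_{2\ell})$ by \eqref{phi}. As the members of $\cC_1$ are disjoint, their expected total cost is at most $C\,\E W=C$.

To count $\cC_2$, give each $v\in T_{2L}$ the reciprocal of the number of such vertices in its cube as a weight. Then \eqref{mto}, independence, \eqref{heavy} and \eqref{count} yield
\[
\vp_L\,\E\,\#\cC_2\ =\ \gamma^{2L}\vp_L\,\hE(1/Z_L)\prod_{i=i_0}^{n-1}\big(1-\hP(G(L_i))\big)\ \le\ Cn^2\exp\Big(-c\sum_{i=i_0}^{n-1}i^{-1/2}\Big),
\]
which tends to $0$ as $n\to\infty$. So the infimal cost of a cover by cubes of rank at least $L_{i_0}$ has mean at most $C$. Letting $i_0\to\infty$, we conclude that $\E\cM(\partial T)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.exist}]
The first assertion follows from \eqref{compare} and Proposition~\ref{P.rigid}, and \eqref{B} is sufficient by Theorem~\ref{Th.gauge}. Suppose now that $\vp$ is exact although \eqref{B} fails. Then $0<c_\vp<\infty$, so that \eqref{limsup} holds. Put
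\[
g_\ell:=\gamma^{2\ell}\vp_\ell,\qquad\lambda_j:=\sum_{e\in\Sigma}q(e)\log a_j(e).
\]
We have $\log\gamma=\lambda_0\ge\dots\ge\lambda_r$. Let $I$ be the largest order with $\lambda_I\ge0$, and write $k=k(\ell):=\ell_{I+1}$.

\medskip\noindent
\textsc{Case 1: Some order $j\le I$ is not balanced.} We show that the fluctuations of $X_\ell$ force $\vp$ to be so large that the rays with unusually regular digit frequencies already have infinite measure. The idea of perturbing the digit distribution at a small cost in entropy is due to Peres \cite{Peres}.

Under $\hP$, the variable $\log\Pi_\ell(k)$ is a sum of independent bounded terms. Its variance is of order $\ell$, and its mean is
\[
\beta_\ell:=\sum_{j=0}^I\lambda_j(\ell_j-\ell_{j+1})\ \ge\ \ell\log\gamma .
\]
The central limit theorem and \eqref{lower} give $\hP(X_\ell\ge\frac12e^{\beta_\ell+\sqrt\ell})\ge c$ for all large $\ell$. Since the sequence $X_\ell/g_\ell$ is a.s.\ bounded by \eqref{limsup}, we infer that
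\begin{equation}\label{gbig}
g_\ell\ge c\,e^{\beta_\ell+\sqrt\ell}\qquad\text{for all large }\ell .
\end{equation}

Write $q(\cdot)$ also for the product probability of a word or a set of words. For each $i\ge1$ choose integers $n_i(e)\ge0$ with sum $i^2$ and $|n_i(e)-i^2q(e)|\le1$. Let $\Gamma_i$ be the set of words of length $i^2$ that satisfy two conditions. First, each digit $e$ occurs exactly $n_i(e)$ times. Second, for all $u\le i^2$ it occurs $uq(e)$ times among the first $u$ letters, up to an error of at most $i^{11/10}$. By Stirling's formula, the first condition has probability at least $i^{-C}$ for large $i$. By Hoeffding's inequality, the second fails with probability at most $Ci^2\exp(-2i^{1/5})$. Thus $q(\Gamma_i)\ge\frac12i^{-C}$ for all large $i$. For the finitely many other $i$, redefine $\Gamma_i$ as the set of all words of length $i^2$.

Let $\rho$ be the law on $\Omega$ of the concatenation of independent words with laws $q(\cdot|\Gamma_i)$, $i\ge1$. The first $t$ letters meet at most $Ct^{1/3}$ of these blocks. Hence, for all words $w$ of length $t$, all $e\in\Sigma$ and all $\omega$ in the support of $\rho$,
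\begin{equation}\label{rho}
\rho[w]\le e^{Ct^{2/5}}q(w)\qquad\text{and}\qquad\big|\#\{u\le t:\omega_u=e\}-tq(e)\big|\le Ct^{2/5}.
\end{equation}

Note that $\P(w\in T)=\gamma^{|w|}q(w)$. If $S$ is a finite union of cylinders, then for large $t$
\[
\eta_t(S):=\sum_{w\in T_t,\ [w]\subset S}\frac{\rho[w]}{\P(w\in T)}
\]
is a martingale with mean $\rho(S)$. If $w|_u$ is the longest common prefix of $w$ and $w'$, then $\P(w,w'\in T)\le C\,\P(w\in T)\P(w'\in T)/\P(w|_u\in T)$. Therefore
\begin{equation}\label{second}
\E\,\eta_t(S)^2\ \le\ C\int_S\ \sum_{u\ge0}\frac{\rho(S\cap[\omega|_u])}{\gamma^u\,q(\omega|_u)}\ \rho(d\omega),
\end{equation}
which is finite by \eqref{rho}. So the martingales converge a.s.\ and in $L^2$. Their limits define a random measure $\eta$ on $\partial T$ with $\E\eta(\Omega)=1$.

Take $S=Q_\ell(\omega)$ in \eqref{second}, with $\omega$ in the support of $\rho$. For $u\le\ell$, the set $S\cap[\omega|_u]$ is a union of cylinders of length $\ell$. Since $q(F)=a(F)/\gamma$, the first part of \eqref{rho} bounds the $u$th term of the series by
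\[
e^{C\ell^{2/5}}\gamma^{-\ell}\prod_{i=u+1}^\ell a(F_i)\ =\ e^{C\ell^{2/5}}\gamma^{-2\ell}\,\Pi_\ell(u).
\]
By the second part of \eqref{rho} and the definition of $I$,
\[
\log\Pi_\ell(u)\ \le\ \sum_{i=u+1}^{2\ell}\lambda_{j(i)}+C\ell^{2/5}\ \le\ \beta_\ell+C\ell^{2/5}.
\]
The terms with $u>\ell$ add up to at most $e^{C\ell^{2/5}}\gamma^{-\ell}\le e^{C\ell^{2/5}}\gamma^{-2\ell}e^{\beta_\ell}$. Summing over the cubes $Q$ of rank $\ell$ and using \eqref{gbig}, we arrive at
\[
\E\int\frac{\eta(Q_\ell(\omega))}{\vp_\ell}\,\eta(d\omega)\ =\ \frac1{\vp_\ell}\sum_Q\E\,\eta(Q)^2\ \le\ C\exp\big(C\ell^{2/5}-\sqrt\ell\,\big).
\]
This is summable in $\ell$, so a.s.\ $D_\eta=0$ holds $\eta$-almost everywhere. By \eqref{density}, $\cM(\partial T)=\infty$ on the event $\{\eta\ne0\}$, which has positive probability. This contradicts $c_\vp<\infty$.

\medskip\noindent
\textsc{Case 2: The orders $0,\dots,I$ are all balanced.} Since \eqref{B} fails, some order larger than $I$ is not small. Hence $\alpha_I\ge\max_ea_{I+1}(e)>1$ and $I+2\le r$, while $\lambda_{I+1}<0$. Thus Lemma~\ref{L.power} applies to the environment $(F_{I+1}(\omega_u))_{u\ge1}$, to which $\kappa$ and $\Pi_{u,k}$ now refer. The number $B_\ell:=\Pi_\ell(k)$ is again deterministic, and we put $x_\ell:=g_\ell/B_\ell$.

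Suppose first that $\sum_\ell x_\ell^{-\kappa}<\infty$. As $Z_\ell(k)\le\zeta^{I+1}_k$, Lemmas \ref{L.cube}(b) and \ref{L.power}(a) show that $\hP(X_\ell>xB_\ell)\le Cx^{-\kappa}$ for all $x>0$. By the Borel--Cantelli lemma, $X_\ell/g_\ell\to0$ a.s., contrary to \eqref{limsup}.

Suppose next that $\sum_\ell x_\ell^{-\kappa}=\infty$. Each large integer $k$ equals $\ell_{I+1}$ for at least one and at most $C$ ranks $\ell$. Among these choose $\ell(k)$ with minimal $x_\ell$, so that $\sum_kx_{\ell(k)}^{-\kappa}=\infty$. Fix $y\ge1$ and a large $L$, and apply Lemma~\ref{L.power}(b) to the sequence $y\max(1,x_{\ell(k)})$. With probability at least $c$, not depending on $y$ or $L$, there is a pair $(k,u)$ with
\[
\ell:=\ell(k)\ge L,\qquad k-\sqrt k\le u\le k,\qquad\Pi_{u,k}>yx_\ell .
\]
Choose the lexicographically first such pair. This choice is $\cE^{I+1}$-measurable. Since $L$ is large, we have $u\ge\ell_{I+2}$, so every descendant of $\omega|_u$ that is counted in $\zeta^{I+1}_k$ is also counted in $Z_\ell(k)$. Given $\cE^{I+1}$, the number of these descendants is the size-biased version of a variable with mean $\Pi_{u,k}$. By \eqref{recip}, it follows that
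\[
\hP\big(Z_\ell(\ell_{I+1})\ge\tfrac12yx_\ell\text{ for some }\ell\ge L\big)\ge c/2,
\]
and Lemma~\ref{L.cube}(a) then gives $\hP(\sup_{\ell\ge L}X_\ell/g_\ell\ge y/4)\ge c/4$. Let $L\to\infty$ and then $y\to\infty$. We find that $\limsup_\ell X_\ell/g_\ell=\infty$ with positive probability, again contrary to \eqref{limsup}. Hence no gauge is exact when \eqref{B} fails.
\end{proof}

\section*{Glossary}
\begin{tabular}{ll}
$\Sigma$, $\Omega$ & digits retained with positive probability, and sequences of them\\
$T$, $K=\iota(\partial T)$ & tree of retained words, and the random sponge\\
$\gamma$, $\mu$, $W$ & mean of $\#A$, branching measure, and its total mass\\
$F_j(e)$ & fibre of order $j$ through the digit $e$\\
$a(F)$, $\nu(F)$ & mean and second factorial moment of $N(F)=\#(A\cap F)$\\
$\alpha_j$ & common value of $a(F)$ on the fibres of a balanced order $j$\\
$J$ & largest order that is not small\\
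$\hP$, $\omega$, $q$ & size-biased law, spine, and law $p/\gamma$ of the spinal digits\\
$Q_\ell(\omega)$ & cube of rank $\ell$ containing $\omega$\\
$Z_\ell(t)$ & number of vertices of $T_t$ compatible with $Q_\ell(\omega)$\\
$\Pi_\ell(t)$ & product of the fibre means of $Q_\ell(\omega)$ over the times in $(t,2\ell]$\\
$X_\ell$ & normalized mass $\gamma^{2\ell}\mu(Q_\ell(\omega))$\\
$\zeta^j_t$ & number of vertices of $T_t$ in the same fibres of order $j$ as the spine\\
$\cM$ & measure on $\Omega$ obtained from covers by cubes at cost $\vp_\ell=\vp(m_1^{-\ell})$
\end{tabular}

\end{document}
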